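\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lam}{\Lambda}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[A first-order proof of conformal K\"ahler rigidity]{A First-Order Proof of Conformal K\"ahler Rigidity for Einstein Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53C24; Secondary 53C18, 53C55}
\keywords{Einstein four-manifolds, harmonic self-dual Weyl tensor, conformally K\"ahler metrics}

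\begin{document}

\begin{abstract}
Catino and Dameno proved that a compact oriented four-manifold with harmonic self-dual Weyl curvature $W^+$ is conformally K\"ahler, up to a double cover, whenever the largest eigenvalue of $W^+$ is simple at every point. We give a short proof, which differentiates one three-form using the structure equations of $\Lam^+$ and applies Stokes' theorem. It needs no Weitzenb\"ock formula and no diagonalization of $W^+$. The same computation provides an explicit cutoff function near the zeros of $W^+$. As a result, we also obtain their theorems for compact Einstein and complete Ricci-flat metrics with a uniform spectral gap, without any information on the size of the zero set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a connected oriented Riemannian four-manifold. Its \emph{self-dual Weyl curvature} $W_h^+$ is a symmetric trace-free endomorphism of the bundle $\Lam^+$ of self-dual two-forms, with eigenvalues
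\[
\alpha_h\geq\beta_h\geq\gamma_h.
\]
For a K\"ahler metric with scalar curvature $s>0$ these are $s/6$, $-s/12$, $-s/12$. Hence $\alpha_h>\beta_h$ for every metric $h$ in the conformal class of such a metric. Catino and Dameno \cite{CD} recently found that, for compact Einstein manifolds, this necessary condition is also sufficient. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{thm:einstein}
If $(M,h)$ is compact and Einstein, and $\alpha_h>\beta_h$ at every point, then $h$ is conformal, on $M$ or on a double cover, to a K\"ahler metric of positive scalar curvature. There $h$ is Hermitian, and its own scalar curvature is positive.
\end{theorem}

By the second Bianchi identity, an Einstein metric satisfies $\delta_hW_h^+=0$, and this weaker equation is enough for the conformal statement.

\begin{theorem}[{\cite[Theorem 1.2]{CD}}]\label{thm:harmonic}
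If $(M,h)$ is compact, $\delta_hW_h^+=0$, and $\alpha_h>\beta_h$ at every point, then $g=\alpha_h^{2/3}h$ is, on $M$ or on a double cover, a K\"ahler metric of positive scalar curvature.

In the other direction, if $g$ is a K\"ahler metric on a complex surface and $s_g>0$, then $h=s_g^{-2}g$ has $\delta_hW_h^+=0$ and $\alpha_h>\beta_h$ for the complex orientation.
\end{theorem}

The conclusion was known earlier under stronger hypotheses on $\rho=\beta_h/\alpha_h\in[-1/2,1]$. Derdzi\'nski \cite{Derdzinski} treated $\rho=-1/2$, Wu \cite{Wu} treated $\rho<0$, and LeBrun \cite{LeBrun} reached $\rho\leq1/4$. LeBrun works with the metric $g=\alpha_h^{2/3}h$ and a top eigenform $\omega$. He eliminates the scalar curvature between two Weitzenb\"ock formulas, one for a multiple of $W^+$ and one for $\omega$. Catino and Dameno cover the whole range $\rho<1$ by evaluating the resulting gradient terms exactly. They do so through a computation in an eigenframe of $W^+$, on the dense set where the multiplicities are locally constant.

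We keep LeBrun's metric $g$, but use neither Weitzenb\"ock formula. The starting point is that the identity $I$ of $\Lam^+$ is parallel, so it can be added to his divergence-free tensor $W_g^+/\alpha_g$ at no cost. The combination
\[
B=\frac13\Big(I+\frac{2}{\alpha_g}W_g^+\Big)
\]
has eigenvalues $1,\lambda,-\lambda$, and $\alpha_h>\beta_h$ says exactly that $\lambda<1$. The equation $\delta B=0$ has two components. One says that the $(1,0)$ and $(0,1)$ parts of the one-form describing $\nabla\omega$ have lengths in the ratio $\lambda$. The other computes the exterior derivative of the $(1,2)$ part of $d\omega$. The scalar curvature never enters, because $B$ is trace-free on $\omega^\perp$. The outcome is an exact four-form which is visibly nonnegative, and Stokes' theorem ends the proof.

If the gap is uniform, $W_h^+$ need not be assumed nonzero everywhere.

\begin{theorem}[{\cite[Theorem 1.4]{CD}}]\label{thm:gap}
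Let $(M,h)$ be compact and Einstein, with $W_h^+\not\equiv0$. If $\beta_h\leq\rho_0\alpha_h$ on $M$ for a constant $\rho_0<1$, then $W_h^+$ has no zeros and the conclusions of Theorem \ref{thm:einstein} hold.
\end{theorem}

The proof in \cite{CD} shows that the zero set has zero capacity, by means of B\"ar's theorem on zero sets of first-order elliptic systems \cite{Baer} and a covering argument. We follow the capacity strategy, but replace both of these tools by the explicit cutoff $(1-\eps\alpha_h^{-1/3})_+$ and one integration by parts. The same cutoff handles the complete case.

\begin{theorem}[{\cite[Theorem 1.9]{CD}}]\label{thm:complete}
Let $(M,h)$ be complete, noncompact and Ricci-flat, with $W_h^+\not\equiv0$ and $\beta_h\leq\rho_0\alpha_h$ for a constant $\rho_0<1$. Suppose that the balls $D_R$ of radius $R$ about some point satisfy
\[
\operatorname{Vol}_h(D_R)=O(R^\nu),\qquad \sup_{M\setminus D_R}|\Rm_h|=O(R^{-q})\qquad(R\to\infty),
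\]
where $\nu,q\geq0$ and $\nu<2+2q/3$. Then, on $M$ or on a double cover, $h$ is conformal to a K\"ahler metric of positive scalar curvature, and is Hermitian but not K\"ahler.
\end{theorem}

Several ingredients have precedents. Lemma \ref{lem:types} is a complex form of \cite[Proposition 2.3]{CD}, which goes back to Derdzi\'nski's first-order identities, and the integral identity we arrive at is the one found in \cite{CD} (see Remark \ref{rem:compare}). Our three-form is a constant multiple of $\omega\wedge*d\omega$. Its derivative was studied, through Weitzenb\"ock formulas, by Biquard, Gauduchon and LeBrun \cite{BGL} and by Andersson and Araneda \cite[Lemma 2.1]{AA}. Combining the Bianchi and Ricci identities in a complex frame is the classical route to the Goldberg--Sachs theorem; see \cite{AG} for the Riemannian case. The inequality $s_g\leq6\alpha_g$ behind our cutoff is of the type used by Gursky and LeBrun \cite{GL}. What is new here is the direct derivation of Proposition \ref{prop:exact} from the tensor $B$, and the cutoff argument.

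Section \ref{sec:prelim} sets up the structure equations and the tensor $B$. Theorems \ref{thm:einstein} and \ref{thm:harmonic} are proved in Section \ref{sec:proof}, Theorem \ref{thm:gap} in Section \ref{sec:compact}, and Theorem \ref{thm:complete} in Section \ref{sec:complete}.

\section{The structure equations and the conformal change}\label{sec:prelim}

We begin with standard facts, valid for any oriented Riemannian four-manifold $(M,g)$; see \cite{Besse}. Given an oriented orthonormal coframe, the forms $e^{jl}=e^j\wedge e^l$, $j<l$, are orthonormal. Inner products are extended complex bilinearly, and $|\phi|^2=\ip{\phi}{\bar\phi}$. With $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, the curvature operator is defined by $\ip{\calR(Y\wedge Z)}{e^{jl}}=g(R(Y,Z)e_l,e_j)$, and
\begin{equation}\label{eq:block}
\calR(\phi)\wedge\psi=\Big\langle W^+\phi+\frac{s}{12}\phi,\psi\Big\rangle\,d\mu_g\qquad\text{for }\phi,\psi\in\Lam^+.
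\end{equation}

Let $\omega$ be a local section of $\Lam^+$ with $|\omega|^2=2$. Choose any smooth local coframe in which $\omega=e^{12}+e^{34}$, and put
\[
\Omega=(e^1+ie^2)\wedge(e^3+ie^4)=\omega_2+i\omega_3,
\]
so that $\omega_2=e^{13}-e^{24}$ and $\omega_3=e^{14}+e^{23}$. Types of forms refer to the almost complex structure $J$ determined by $\omega$, for which $e^1+ie^2$ and $e^3+ie^4$ have type $(1,0)$. The connection preserves $\Lam^+$, while $\ip{\Omega}{\bar\Omega}=4$ and $\ip{\Omega}{\Omega}=\ip{\Omega}{\omega}=0$. So there are a complex one-form $\tau$ and a real one-form $b$ with
\begin{equation}\label{eq:first}
\nabla\omega=\tau\otimes\bar\Omega+\bar\tau\otimes\Omega,
\qquad
\nabla\Omega=-2\tau\otimes\omega+ib\otimes\Omega .
\end{equation}
Expansion in the coframe gives
\begin{equation}\label{eq:algebra}
|\nabla\omega|^2=8|\tau|^2,
\qquad
i\bar\tau\wedge\tau\wedge\omega=\big(|\tau^{0,1}|^2-|\tau^{1,0}|^2\big)\,d\mu_g .
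\end{equation}
If $\sigma=\calR(Y\wedge Z)$, then $R(Y,Z)e^l=\sum_j\ip{\sigma}{e^{jl}}e^j$, and therefore
\[
R(Y,Z)\omega=\ip{\sigma}{\omega_2}\omega_3-\ip{\sigma}{\omega_3}\omega_2 .
\]
Thus $\ip{R(\cdot,\cdot)\omega}{\Omega}=2i\calR(\Omega)$. By \eqref{eq:first}, the coefficient of $\bar\Omega$ in $R(\cdot,\cdot)\omega=d^\nabla\nabla\omega$ is $d\tau-ib\wedge\tau$. This gives the second structure equation
\begin{equation}\label{eq:second}
d\tau=ib\wedge\tau+\frac i2\calR(\Omega).
\end{equation}

A symmetric endomorphism $A$ of $\Lam^+$ is divergence-free if $\sum_j\iota_{e_j}(\nabla_{e_j}A)\phi=0$ for all $\phi\in\Lam^+$. Since $\iota_{e_j}\psi=*(e^j\wedge\psi)$ for self-dual $\psi$, this is equivalent to
\begin{equation}\label{eq:closed}
d(A\phi)=\sum_je^j\wedge A(\nabla_{e_j}\phi)\qquad\text{for every section $\phi$ of }\Lam^+.
\end{equation}

Finally, let $g=u^2h$ with $u>0$. As a $(1,3)$-tensor, $T=W^+$ is the same for both metrics, and the transformation law of the Christoffel symbols gives $\nabla^g_aT^a{}_{bcd}=\nabla^h_aT^a{}_{bcd}+u^{-1}(\partial_au)T^a{}_{bcd}$. This is the classical conformal covariance
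\begin{equation}\label{eq:covariance}
\delta_hW_h^+=0\quad\Longleftrightarrow\quad\delta_g(u^{-1}W_g^+)=0;
\end{equation}
see \cite{PR} or \cite[Section 2]{LeBrun}. As endomorphisms, $W_g^+=u^{-2}W_h^+$. With $\Delta=\operatorname{div}\nabla$, the scalar curvatures are related by
\begin{equation}\label{eq:yamabe}
s_gu^3=-6\Delta_hu+s_hu .
\end{equation}

From now on, suppose that $\delta_hW_h^+=0$, and let $X=\{\alpha_h>\beta_h\}$. On this open set $\alpha_h$ is smooth and positive, and its eigenspaces form a smooth line bundle. Following LeBrun \cite{LeBrun}, we put
\[
u=\alpha_h^{1/3},\qquad g=u^2h\qquad\text{on }X.
\]
Quantities without a subscript refer to $g$. In particular, the top eigenvalue of $W^+$ is $\alpha=u$. We take for $\omega$ an $\alpha$-eigenform with $|\omega|^2=2$. It is unique up to sign, so it is globally defined on $X$ or on a double cover.

By \eqref{eq:covariance} and $\nabla I=0$, the endomorphism
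\[
B=\frac13\Big(I+\frac2\alpha W^+\Big)
\]
is divergence-free. Its eigenvalues are $1,\lambda,-\lambda$, where
\[
\lambda=\frac{\beta-\gamma}{3\alpha}=\frac{1+2\rho}{3}\in[0,1).
\]
Being symmetric and trace-free on $\omega^\perp$, it satisfies
\begin{equation}\label{eq:B}
B\omega=\omega,\qquad B\Omega=z\bar\Omega,\qquad |z|=\lambda,
\end{equation}
for a smooth complex function $z$.

\begin{lemma}\label{lem:types}
On $X$ we have
\[
(d\omega)^{2,1}=\bar\tau\wedge\Omega,\qquad (d\omega)^{1,2}=\bar\tau\wedge B\Omega,\qquad|\tau^{1,0}|=\lambda|\tau^{0,1}|.
\]
\end{lemma}

\begin{proof}
We compute $d\omega=d(B\omega)$ in two ways, from \eqref{eq:first} and from \eqref{eq:closed}:
\[
\tau\wedge\bar\Omega+\bar\tau\wedge\Omega=d\omega=\bar z\,\tau\wedge\Omega+z\,\bar\tau\wedge\bar\Omega .
\]
Multiples of $\Omega$ by one-forms have type $(2,1)$, and those of $\bar\Omega$ have type $(1,2)$. This gives the first two formulas, and also $(\tau-z\bar\tau)\wedge\bar\Omega=0$. The last equation means that $\tau^{1,0}=z\,\overline{\tau^{0,1}}$.
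\end{proof}

\section{Proof of Theorems \ref{thm:einstein} and \ref{thm:harmonic}}\label{sec:proof}

Define
\[
\eta=\operatorname{Re}\big(i(d\omega)^{1,2}\big),\qquad
Q=\frac{1-\lambda^2}{4(1+\lambda^2)}|\nabla\omega|^2,\qquad
\calE=3\alpha\lambda^2+Q .
\]
Changing the sign of $\omega$ changes $J$ to $-J$ and conjugates $i(d\omega)^{1,2}$. So all three are defined on $X$ itself. Since $\alpha>0$ and $\lambda<1$, the functions $Q$ and $\calE$ are nonnegative.

\begin{proposition}\label{prop:exact}
On $X$ we have
\begin{equation}\label{eq:exact}
d\eta=\calE\,d\mu_g,\qquad\qquad \alpha-\frac s6=\calE+Q .
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ be either $B$ or $I$. In both cases $A$ is divergence-free and fixes $\omega$. So \eqref{eq:first}, \eqref{eq:closed} and the conjugate of \eqref{eq:second} give
\[
d(A\Omega)=-2\tau\wedge\omega+ib\wedge A\Omega,\qquad
d(i\bar\tau)=b\wedge\bar\tau+\frac12\calR(\bar\Omega).
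\]
In the Leibniz rule the terms containing $b$ cancel, leaving
\begin{equation}\label{eq:leibniz}
d(i\bar\tau\wedge A\Omega)=\frac12\calR(\bar\Omega)\wedge A\Omega+2i\bar\tau\wedge\tau\wedge\omega .
\end{equation}
By \eqref{eq:algebra} and Lemma \ref{lem:types}, the last term is $Q\,d\mu_g$. The curvature term is read off from \eqref{eq:block}, because $W^+=\frac{3\alpha}2B-\frac\alpha2I$ and so
\[
\Big(W^++\frac s{12}I\Big)\bar\Omega=\frac{3\alpha}{2}\bar z\,\Omega+\Big(\frac s{12}-\frac\alpha2\Big)\bar\Omega .
\]
By Lemma \ref{lem:types}, equation \eqref{eq:leibniz} for $A=B$ and for $A=I$ becomes, respectively,
\[
d\big(i(d\omega)^{1,2}\big)=(3\alpha\lambda^2+Q)\,d\mu_g,\qquad
d\big(i(d\omega)^{2,1}\big)=\Big(\frac s6-\alpha+Q\Big)\,d\mu_g .
\]
The real part of the first equation is $d\eta=\calE\,d\mu_g$. The sum of the two left-hand sides is $i\,dd\omega=0$, which proves the other identity.
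\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Here $X=M$ is compact, so $\int_M\calE\,d\mu_g=0$ by Stokes' theorem. Hence $\calE=Q=0$, and $\nabla\omega=0$ because $\lambda<1$. Thus $g$ is K\"ahler on the cover where $\omega$ is defined, and $s=6\alpha>0$ by \eqref{eq:exact}.

Now let $g$ be any K\"ahler metric, with K\"ahler form $\omega$. Then $\tau=0$, so $\calR(\Omega)=0$ by \eqref{eq:second}. Therefore $W^+$ equals $-s/12$ on $\omega^\perp$ and, being trace-free, $s/6$ on $\omega$. If $s>0$, the top eigenvalue is simple and $s^{-1}W^+$ is parallel. Apply \eqref{eq:covariance} with $u=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einstein}]
Theorem \ref{thm:harmonic} applies, and $h$ is Hermitian because it is conformal to $g$. At a minimum point of $u$, equation \eqref{eq:yamabe} gives $s_hu\geq s_gu^3>0$. So the constant $s_h$ is positive.
\end{proof}

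\begin{remark}\label{rem:compare}
Substituting $\lambda=(1+2\rho)/3$, one finds
\[
6\calE=\frac{3(1-\rho)(2+\rho)}{2\rho^2+2\rho+5}|\nabla\omega|^2+8\alpha\Big(\rho+\frac12\Big)^2 .
\]
This is the integrand obtained in \cite[Section 3]{CD} from the two Weitzenb\"ock formulas.
\end{remark}

\section{Compact Einstein manifolds}\label{sec:compact}

In this section and the next, $h$ is Einstein, $W_h^+\not\equiv0$, and $\beta_h\leq\rho_0\alpha_h$ with $\rho_0<1$. Then $X=\{W_h^+\neq0\}$ is nonempty, and $u=\alpha_h^{1/3}$ is a continuous function on $M$ which vanishes exactly outside $X$. The facts that follow, up to and including Lemma \ref{lem:nozeros}, do not require compactness.

On $X$ we have $\lambda\leq(1+2\rho_0)/3<1$. As $|\eta|$ is bounded by a universal multiple of $|\nabla\omega|$, we get $|\eta|^2\leq C\calE$, where $C$ denotes constants depending only on $\rho_0$. Let $\chi$ be a Lipschitz function with compact support in $X$. By \eqref{eq:exact},
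\[
\int_X\chi^2\calE\,d\mu_g=-2\int_X\chi\,d\chi\wedge\eta ,
\]
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:energy}
\int_X\chi^2\calE\,d\mu_g\leq C\int_X|d\chi|_g^2\,d\mu_g=C\int_Xu^2|d\chi|_h^2\,d\mu_h .
\end{equation}
The second identity in \eqref{eq:exact} shows that $s_g\leq6u$. So \eqref{eq:yamabe} gives
\begin{equation}\label{eq:sub}
-\Delta_hu\leq u^4-\frac{s_h}6u\qquad\text{on }X.
\end{equation}

The next lemma is due to Derdzi\'nski \cite[Proposition 5]{Derdzinski}. For completeness we include a proof, based on his Killing field.

\begin{lemma}\label{lem:nozeros}
If $\calE=0$ on $X$, then $X=M$.
\end{lemma}

\begin{proof}
The metric $g$ is locally K\"ahler on $X$, with $J$ defined up to sign. Since $h=u^{-2}g$ is Einstein, the conformal change formula for the Ricci tensor shows that $\Ric_g+2u^{-1}\nabla^2_gu$ is pointwise a multiple of $g$. Hence $\nabla_g^2u$ is $J$-invariant, which means that $\xi=J\nabla^gu$ is a Killing field of $g$. As $\xi(u)=0$, it is also a Killing field of $h$. Moreover,
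\[
|\xi|_h=u^{-2}|du|_h=|d(1/u)|_h .
\]
If $X\neq M$, there is an $h$-geodesic $c:[0,1]\to M$ with $c([0,1))\subset X$ and $u(c(1))=0$. Choose the sign of $J$ continuously along $c|_{[0,1)}$. Then $\xi$ restricts to a Jacobi field of $h$. It solves a linear differential equation whose coefficients are smooth on $[0,1]$, so it is bounded. Thus $1/u$ has bounded derivative along $c|_{[0,1)}$, which contradicts $u(c(1))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
For $\eps>0$, define on $X$
\[
\chi_\eps=\Big(1-\frac\eps u\Big)_+ .
\]
This function is Lipschitz, is supported in the compact set $\{u\geq\eps\}\subset X$, and increases to $1$ as $\eps\downarrow0$. On $\{u>\eps\}$ we have $u^2d\chi_\eps=\eps\,du$, and $d\chi_\eps=0$ almost everywhere else. Hence, by \eqref{eq:sub},
\begin{align*}
\int_Xu^2|d\chi_\eps|_h^2\,d\mu_h
&=\eps\int_X\ip{d\chi_\eps}{du}_h\,d\mu_h
=-\eps\int_X\chi_\eps\Delta_hu\,d\mu_h\\
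&\leq\eps\int_M\Big(u^4+\frac{|s_h|}6u\Big)\,d\mu_h .
\end{align*}
Letting $\eps\downarrow0$ in \eqref{eq:energy}, we obtain $\calE=0$ on $X$. By Lemma \ref{lem:nozeros}, $X=M$, and Theorem \ref{thm:einstein} applies.
\end{proof}

\section{Complete Ricci-flat manifolds}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $\psi$ be a Lipschitz function with compact support in $M$, and let $\chi_\eps$ be as above. Then $\psi\chi_\eps$ has compact support in $X$, and almost everywhere on $X$
\[
u^2|d(\psi\chi_\eps)|_h^2=\eps\ip{d(\psi^2\chi_\eps)}{du}_h+u^2\chi_\eps^2|d\psi|_h^2 .
\]
By \eqref{eq:sub}, the first term on the right has integral at most $\eps\int_M\psi^2u^4\,d\mu_h$. Taking $\chi=\psi\chi_\eps$ in \eqref{eq:energy} and letting $\eps\downarrow0$, we find
\[
\int_X\psi^2\calE\,d\mu_g\leq C\int_M\alpha_h^{2/3}|d\psi|_h^2\,d\mu_h .
\]
Choose $\psi$ equal to $1$ on $D_R$ and to $0$ outside $D_{2R}$, with $|d\psi|_h\leq1/R$. The right-hand side is then $O(R^{\nu-2-2q/3})$, which tends to zero as $R\to\infty$. So $\calE=0$ on $X$, and $X=M$ by Lemma \ref{lem:nozeros}. Therefore $\nabla\omega=0$ and $s_g=6\alpha>0$, as before. Finally, the Hermitian metric $h$ is not K\"ahler, since a scalar-flat K\"ahler metric has $W^+=0$.
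\end{proof}

\end{document}
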